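# Multiple scroll wave chimeras of every knot and link type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the continuum limit of the three-dimensional (3D) Kuramoto model with ball coupling has scroll wave chimeras with incoherent tubes of any prescribed knot or link type. This holds for every coupling radius $0<r\le 1/2$ and every phase lag $0<\alpha<\pi/2$. At each such parameter point the states form an infinite cascade, in which the number of copies of the link grows without bound. More generally, any smooth mean-field profile on a ball is reproduced to arbitrary accuracy, in many copies, inside an exact rotating wave. The proof uses cloning by general integer matrices, which turns the ball coupling into a filter for prescribed Fourier modes. Finite networks of $N^3$ oscillators follow these states for times of order $\log N$. The states have further incoherent parts outside the prescribed ones, and they are not attractors.

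## 1 Introduction

In a chimera state, identical oscillators split into a phase-locked group and a drifting group. Kuramoto and Battogtokh [1] found such states on a *one-dimensional* ring and derived a self-consistency equation for their mean field. Abrams and Strogatz [2] solved it for a cosine kernel. The subsequent theory is reviewed in [3].

In *two dimensions*, the drifting group can form the core of a spiral wave [4]. Spiral chimeras have been treated by perturbation theory in the plane [5], and on the torus for kernels with few Fourier harmonics [6,7].

In *three dimensions*, chimeras were found in [8] for the network

$$
\dot\varphi_x=\frac1{N_P}\sum_{|x'-x|\le r}\sin(\varphi_{x'}-\varphi_x-\alpha). \tag{1}
$$

Here $x,x'$ run over the grid of mesh $1/N$ in $\mathbb T^3=\mathbb R^3/\mathbb Z^3$, $r=P/N$ is the coupling radius, and $N_P$ is the number of terms in the sum. Scroll wave chimeras are the states whose coherent part rotates around incoherent tubes.

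Lau and Davidsen [9] observed tubes forming Hopf links, trefoils and a few other small links, for $\alpha$ between about $0.6$ and $0.9$. Maistrenko, Sudakov, Osiv and Maistrenko [10] then produced multiheaded states by cloning, that is, by filling the cube with rescaled copies of a sample. They reached 64 Hopf links or trefoils and expected the cascades to continue. Later work covers other oscillators [11], sinusoidal kernels [12] and networks with inertia [13,14]. To our knowledge, all previous evidence for knotted chimeras in model (1) is numerical.

In this paper we construct exact solutions of the continuum limit of (1) with no restriction on the link type, with arbitrarily many copies, and for all $0<r\le1/2$ and $0<\alpha<\pi/2$. The coupling kernel is not modified.

The idea of placing a prescribed structure in a small window of a high-frequency solution comes from Enciso, Peralta-Salas and their coauthors [15,16], who used it for linear eigenvalue problems. Our equation is nonlinear, and a chimera cannot have small normalized amplitude, so superposition is not available. We also use the independence of the oscillations in the Fourier transform of a ball, a device familiar from lattice point problems [17].

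Our result concerns existence. Unlike the patterns simulated in [9,10], our states vary on scales much shorter than $r$, contain additional incoherent components that we do not control, and are linearly unstable. We do not prove stability of the simulated patterns.

The cascades are constructed in Ch. 2. Knots and links, finite networks and stability are treated in Ch. 3, and hybrid states in Ch. 4.

## 2 Cascades of chimera states with prescribed incoherent regions

### 2.1 Rotating waves

We recall the continuum description [1,3]. Each point $x$ carries a phase distribution with first moment $z(x,t)$. The phases obey $\dot\varphi=\operatorname{Im}(e^{-i\alpha}e^{-i\varphi}Gz)$, where $G$ averages over the ball of radius $r$. The operator $G$ multiplies $e^{2\pi ik\cdot x}$ by

$$
\hat G(k)=3\,\frac{\sin s-s\cos s}{s^3},\qquad s=2\pi r|k|.
$$

For a rotating wave, $e^{-i\alpha}Gz=\nu w(x)e^{-i\nu t}$ with $\nu>0$. Then $\theta=\varphi+\nu t$ satisfies

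$$
\dot\theta=\nu\bigl(1-|w|\sin(\theta-\arg w)\bigr). \tag{2}
$$

In the *coherent region* $|w|\ge1$, the oscillators are locked at $\theta=\arg w+\arcsin(1/|w|)$. In the *incoherent region* $|w|<1$, they drift, with invariant density proportional to $1/\dot\theta$. The mean frequency of $\varphi$ is

$$
\Omega(x)=-\nu+\nu\sqrt{(1-|w(x)|^2)_+}. \tag{3}
$$

In both regions the mean of $e^{i\theta}$ is

$$
H(w)=\frac{w}{\sqrt{|w|^2-1}-i},
$$

where $\sqrt{|w|^2-1}=-i\sqrt{1-|w|^2}$ for $|w|<1$. Rotating waves are therefore the solutions of

$$
\nu e^{i\alpha}w=G\,H(w). \tag{4}
$$

Let $B$ be the open unit ball of $\mathbb R^3$.

**Theorem 1.** *Let $0<r\le1/2$, $0<\alpha<\pi/2$, $F\in C^1(\bar B,\mathbb C)$ and $\kappa>0$. There is $\ell>0$ such that, for every sufficiently large integer $M$, Eq. (4) has a solution $\nu_M>0$, $w_M\in C^1(\mathbb T^3)$ with the following property. There are $h_M=(1+o(1))M^3$ disjoint balls $x_\mu+(\ell/M)\bar B$, and for each of them*

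$$
\bigl\|w_M(x_\mu+\tfrac{\ell}{M}\,\cdot\,)-F\bigr\|_{C^1(\bar B)}<\kappa .
$$

The endpoints $\alpha=0,\pi/2$ cannot be included. Since $G$ is self-adjoint, (4) implies that $e^{-i\alpha}\int\bar wH(w)$ is real. But $\int\bar wH(w)=\int(\sqrt{|w|^2-1}+i)$ has positive real and imaginary parts whenever $|w|>1$ somewhere.

The rest of this chapter proves Theorem 1.

### 2.2 Cloning as a filter

Let $A$ be a nonsingular integer matrix. The function $w(A^{T}x)$ consists of $|\det A|$ copies of $w$, and $G$ acts on such functions through the multipliers $\hat G(Aq)$, $q\in\mathbb Z^3$. The eightfold cloning of [10] corresponds to $A=2I$.

Let $\mathcal O$ be the set of $q\in\mathbb Z^3$ with odd first coordinate. An integer vector is *primitive* if its coordinates have no common divisor.

**Lemma 1.** *Let $K>0$, and let $q_1,\dots,q_d\in\mathcal O$ be primitive and pairwise non-parallel, with $K^2/2<|q_l|^2<K^2$. Let $\mathcal O'$ be $\mathcal O$ with all multiples of the $q_l$ removed. There are integer matrices $A_M$ with $A_M/M\to I$ such that*

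$$
g_M(q)=\tfrac13(2\pi rKM)^2\,\hat G(A_Mq)
$$

*satisfies $g_M(q_l)\to1$ for each $l$ and $g_M(q)\to0$ for each $q\in\mathcal O'$. Moreover, for large $M$,*

$$
|g_M(q)|\le\tfrac32K^2|q|^{-2}\qquad\text{for all }q\ne0. \tag{5}
$$

*Proof.* Let $S\subset\mathbb Z^3\setminus\{0\}$ be a finite set of pairwise non-parallel vectors, and let $\mathcal U$ be a small cube of real matrices centred at $I$. We claim that the points $(r|Aq|)_{q\in S}$, for integer $A\in M\mathcal U$, become equidistributed modulo 1 as $M\to\infty$.

By Weyl's criterion, it suffices to show that the average of $e^{2\pi i\Phi(A)}$ tends to zero, where $\Phi(A)=r\sum_S n_q|Aq|$ and the integers $n_q$ are not all zero. The function $\Phi$ is analytic on the connected, dense, open set where all $Aq\neq0$. It is not affine, since it is not differentiable at a matrix whose kernel is the line through a $q$ with $n_q\ne0$. Hence its derivative $\partial_E\Phi$ along some matrix unit $E$ is nonconstant. By analyticity, $\partial_E\Phi$ is non-integer almost everywhere in $\mathcal U$.

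By homogeneity, for each fixed $j$,

$$
\Phi(A+jE)=\Phi(A)+j\,\partial_E\Phi(A/M)+O(1/M).
$$

Shifting $A$ by $jE$ changes the average by $O(1/M)$. Averaging over $1\le j\le J$ therefore bounds the upper limit of its modulus by

$$
\frac1{|\mathcal U|}\int_{\mathcal U}\Bigl|\frac1J\sum_{j=1}^Je^{2\pi ij\,\partial_E\Phi}\Bigr| .
$$

This tends to zero as $J\to\infty$, which proves the claim.

A diagonal argument now gives $A_M$ with $A_M/M\to I$ such that $2\pi r|A_Mq|$ tends modulo $2\pi$ to any prescribed angle, simultaneously for all primitive pairs $\pm q$. For $q_l$ choose an angle with cosine $-|q_l|^2/K^2$. For all other pairs choose $\pi/2$. We have

$$
g_M(q)=\frac{K^2M^2}{|A_Mq|^2}\Bigl(\frac{\sin s}{s}-\cos s\Bigr),\qquad s=2\pi r|A_Mq| .
$$

This gives (5) and $g_M(q_l)\to1$. Every $q\in\mathcal O'$ is an *odd* multiple of a primitive vector with angle $\pi/2$, so $g_M(q)\to0$. ∎

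### 2.3 Response to many weak waves

We first regularize $H$. For $0<\delta\le1$ put $p=\delta-i$ and

$$
H_\delta(w)=\frac{w}{p+\sqrt{p^2+|w|^2}} .
$$

Both terms of the denominator lie in the closed fourth quadrant, also for $\delta=0$. Two numbers $a,b$ in one quadrant satisfy $|a+b|^2\ge|a|^2+|b|^2$ and $|a-b|^2\le|a^2-b^2|$. So the denominator has modulus at least $\max(1,|w|)$, and

$$
|H|\le1,\qquad |H-H_\delta|\le3\sqrt\delta . \tag{6}
$$

The same inequalities show that $H$ is $\frac12$-Hölder on bounded sets.

Write $\langle\xi,w\rangle=\operatorname{Re}(\bar\xi w)$ and $\xi=\rho e^{i\phi}$. The Laplace transform $\int_0^\infty e^{-p\rho}J_1(a\rho)\,d\rho/\rho=a/(p+\sqrt{p^2+a^2})$ gives the absolutely convergent representation

$$
H_\delta(w)=\int_{\mathbb C}\sin\langle\xi,w\rangle\,dm(\xi),\qquad dm=e^{(i-\delta)\rho}e^{i\phi}\,\frac{d\rho}{\rho}\,\frac{d\phi}{2\pi}. \tag{7}
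$$

For $v>0$ define

$$
\Lambda(v)=\frac12\int_0^\infty e^{i\rho-v\rho^2/4}d\rho=\frac{e^{-1/v}}{\sqrt v}\Bigl(\frac{\sqrt\pi}2+i\int_0^{1/\sqrt v}e^{s^2}ds\Bigr).
$$

Its argument decreases from $\pi/2$ to $0$ with nonzero derivative. Fix $v_0$ by $\arg\Lambda(v_0)=\alpha$, and from now on let $\Lambda,\Lambda'$ denote the values at $v_0$. Then

$$
\operatorname{Im}(e^{-i\alpha}\Lambda')\ne0,\qquad c:=-\tfrac38\Lambda'\ne0 .
$$

Let $n$ be large, $d=3n$ and $\epsilon=\sqrt{v_0/(2n)}$. We use two groups of waves, with

$$
b_l=\sqrt2\quad(l\le n),\qquad b_l=i\quad(n<l\le 3n).
$$

The unequal amplitudes will lock the relative complex phases of the waves. Consider profiles

$$
f_l(\theta)=a_l\cos\theta+\tilde f_l(\theta),\qquad a_l=\epsilon b_l(1+\sigma_l),\qquad \tilde f_l=\sum_{j=3,5,\dots}a_{l,j}\cos j\theta ,
$$

with complex coefficients. Let $\sigma_+$ and $\sigma_-$ be the means of $\sigma_l$ over the first and second group, and put

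$$
T'=\operatorname{Re}(\sigma_++\sigma_-),\qquad T''=\sigma_+-\sigma_- .
$$

We call the profiles *admissible* if

$$
|\sigma_l|\le\epsilon^{3/2},\qquad |T'|+|T''|\le\epsilon^{7/4},\qquad \|\tilde f_l\|:=\sum_j j|a_{l,j}|\le\epsilon^{11/4}. \tag{8}
$$

Let $\mathbb E$ denote the average over independent uniform angles $\theta_1,\dots,\theta_d$. Put $V=\sum_l f_l(\theta_l)$ and $U_{l,j}=2\,\mathbb E[H(V)\cos j\theta_l]$ for odd $j\geq1$. Take $\delta=\epsilon^{10}$ in (7), and define

$$
\chi_l(\xi)=\mathbb E\cos\langle\xi,f_l\rangle,\quad \chi=\prod_l\chi_l,\quad \Gamma_0=\tfrac12\int\bar\xi\chi\,dm,\quad \Gamma_2=\tfrac12\int\xi\chi\,dm .
$$

Thus $\int\langle\xi,a\rangle\chi\,dm=\Gamma_0a+\Gamma_2\bar a$ for all $a\in\mathbb C$.

**Lemma 2.** *For large $n$ and all admissible profiles, with constants depending only on $\alpha$,*

$$
\Gamma_0=\Lambda+v_0\Lambda'T'+O(\epsilon^2),\qquad \Gamma_2=\tfrac12v_0\Lambda'T''+O(\epsilon^2), \tag{9}
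$$

$$
U_{l,1}=\Gamma_0a_l+\Gamma_2\bar a_l+c|a_l|^2a_l+O(\epsilon^{19/4}), \tag{10}
$$

$$
\sum_{j\ge3}|U_{l,j}-\Gamma_0a_{l,j}-\Gamma_2\bar a_{l,j}|^2=O(\epsilon^6). \tag{11}
$$

*Proof.* Write $s_l=\langle\xi,a_l\rangle$. Since $f_l(\theta+\pi)=-f_l(\theta)$, the function $\chi_l$ is the characteristic function of $f_l$.

*Decay.* For each $\xi\ne0$, all members of at least one group satisfy $|s_l|\ge\epsilon\rho/2$. For these $l$, the function $\langle\xi,f_l\rangle/s_l$ is $O(\epsilon^{7/4})$-close to $\cos\theta$ in $C^1$. On $[\pi/4,3\pi/4]$ it is monotone, has slope at most 2 in modulus, and covers $[-\frac12,\frac12]$. Its distribution therefore dominates $(4\pi)^{-1}$ times Lebesgue measure on $[-\frac12,\frac12]$, and

$$
|\chi_l|\le1-\frac1{4\pi}\Bigl(1-\Bigl|\frac{\sin(s_l/2)}{s_l/2}\Bigr|\Bigr)\le e^{-c_1\min(s_l^2,1)}
$$

for some $c_1>0$. The same final bound holds for $e^{-s_l^2/4}$. Hence any product of at least $d-1$ factors with distinct indices, each equal to $\chi_l$ or $e^{-s_l^2/4}$, is bounded by

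$$
\varpi(\rho)=\exp\bigl(-c_0\min(\rho^2,\epsilon^{-2})\bigr)
$$

for a small $c_0>0$. For each fixed $k\geq0$,

$$
\int\rho(1+\rho)^k\varpi\,|dm|\le C_k+C_k\delta^{-k-1}e^{-c_0/\epsilon^2}=O(1). \tag{12}
$$

*Gaussian approximation.* Since $\tilde f_l$ is orthogonal to $\cos\theta$, Taylor's formula gives

$$
\chi_l=1-\tfrac14s_l^2+O\bigl(\epsilon^4(1+\rho)^4\bigr). \tag{13}
$$

Replacing the $d=O(\epsilon^{-2})$ factors one at a time, we obtain

$$
\chi=\exp\Bigl(-\tfrac14\sum_l s_l^2\Bigr)+O\bigl(\epsilon^2(1+\rho)^4\varpi\bigr).
$$

Here $\sum s_l^2=v\rho^2+\operatorname{Re}(\tau\bar\xi^2)$, with

$$
v=\tfrac12\sum|a_l|^2=v_0(1+T')+O(\epsilon^3),\qquad \tau=\tfrac12\sum a_l^2=v_0T''+O(\epsilon^3).
$$

Consequently

$$
\chi=e^{-v_0\rho^2/4}\Bigl[1-\tfrac{v_0}4\bigl(T'\rho^2+\operatorname{Re}(T''\bar\xi^2)\bigr)\Bigr]+O\bigl(\epsilon^2(1+\rho)^4\varpi\bigr). \tag{14}
$$

Integrating first in $\phi$ and using (12) gives (9). Removing $\delta$ from the Gaussian integrals costs only $O(\delta)$.

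The angular mean of $e^{i\phi}s_l^3$ is $\frac38\rho^3|a_l|^2a_l$, and $\int_0^\infty\rho^2e^{i\rho-v_0\rho^2/4}d\rho=-8\Lambda'$. So (14) also gives

$$
\tfrac18\int s_l^3\chi\,dm=c|a_l|^2a_l+O(\epsilon^{19/4}). \tag{15}
$$

*Fourier coefficients.* By (6), (7) and independence,

$$
\mathbb E[H(V)\mid\theta_l]=\int\sin\langle\xi,f_l(\theta_l)\rangle\prod_{k\ne l}\chi_k\,dm+O(\epsilon^5). \tag{16}
$$

Expanding the sine and using (13), we find

$$
2\,\mathbb E[\sin\langle\xi,f_l\rangle\cos\theta_l]=\chi_l\,\bigl(s_l+\tfrac18s_l^3\bigr)+O\bigl(\epsilon^{19/4}\rho(1+\rho)^6\bigr),
$$

because both the left side and $\chi_l(s_l+\frac18s_l^3)$ equal $s_l-\frac18s_l^3$ up to this error. Together with (12), (15) and (16), this proves (10).

Finally, $\sin\langle\xi,f_l\rangle=\chi_l\langle\xi,f_l\rangle+O(\epsilon^3\rho^3)$. Hence (16) equals $\Gamma_0f_l+\Gamma_2\bar f_l+O(\epsilon^3)$ uniformly in $\theta_l$, and Bessel's inequality gives (11). ∎

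### 2.4 The sample pattern

We choose $n$ first, then $K$ and a tolerance $\eta$, and $M$ last.

Plane waves $e^{ik\cdot x}$ with $\frac12<|k|^2<1$ span a dense subspace of $C^1(\bar B)$. Indeed, differentiating in $k$ shows that their closed span contains $e^{ik\cdot x}$ times every polynomial. So $\operatorname{Re}F$ and $\operatorname{Im}F$ can be approximated by fixed finite sums of terms $C\cos(k\cdot x+\phi)$ with $C>0$.

Round the coefficients to multiples of $\sqrt2\epsilon$ for the real part and of $\epsilon$ for the imaginary part, and write each term as a repeated wave. This uses $O(1/\epsilon)=O(\sqrt n)$ members of each group. Arrange the remaining members in cancelling pairs, with equal $k$ and phases differing by $\pi$. At most one wave per group is left over. Thus, for every large $n$,

$$
\Bigl\|F-\epsilon\sum_{l=1}^d b_l\cos(k_l\cdot x+\phi_l)\Bigr\|_{C^1(\bar B)}<\frac\kappa2,\qquad \tfrac12<|k_l|^2<1 . \tag{17}
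$$

By (8), all admissible profiles satisfy

$$
\sum_l\|f_l-\epsilon b_l\cos\|_{C^1}=O(d\,\epsilon^{5/2})=O(\epsilon^{1/2}). \tag{18}
$$

Fix $n$ so large that this sum is below $\kappa/8$ and the estimates of Section 2.5 apply. After sign changes and a small perturbation, we may assume that the first coordinates of the $k_l$ are positive and rationally independent.

For large $K$, choose integer vectors $q_l=Kk_l+o(K)$ whose first coordinate is an odd prime not dividing the second coordinate. This is possible by the prime number theorem. These vectors are primitive.

Any fixed nontrivial integer relation $\sum n_lq_l=0$ fails for large $K$. So the $q_l$ satisfy the assumptions of Lemma 1. Also, the distribution of $(2\pi q_l\cdot y)_{l\le d}$, for uniform $y\in\mathbb T^3$, converges weakly to that of $d$ independent uniform angles. In particular, for large $K$ there is $y_0$ such that (17) still holds with

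$$
k_l=q_l/K,\qquad \phi_l=2\pi q_l\cdot y_0 .
$$

Let $\mathcal E$ be the space of continuous even functions on $\mathbb T^3$ that change sign under $y_1\mapsto y_1+\frac12$. Their Fourier coefficients are supported in $\mathcal O$. Since $H$ is odd, it preserves $\mathcal E$. We seek the sample in the form

$$
w(y)=\sum_l f_l(2\pi q_l\cdot y)+\psi(y),\qquad \psi\in\mathcal E,\quad\|\psi\|_\infty\le\eta . \tag{19}
$$

Write $u=H(w)$ and $u_{l,j}=2\hat u(jq_l)$.

Admissible profiles form a precompact set in the uniform norm, and $H$ is continuous. Hence, for each $j$, $u_{l,j}-U_{l,j}\to0$ as $K\to\infty$ and $\eta\to0$, uniformly over admissible profiles and $\psi$. Both sequences have $\ell^2$ norm at most $\sqrt2$. We can therefore fix $K$ and $\eta$ so that, for all such data,

$$
\sum_j j^{-1}|u_{l,j}-U_{l,j}|\le\epsilon^5\qquad(l\le d). \tag{20}
$$

By Lemma 1 and the summability of $|q|^{-4}$, for all large $M$ the multiplier $g=g_M$ satisfies

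$$
|g(q_l)-1|\le\epsilon^5,\qquad |g(jq_l)|\le3/j^2,\qquad \|g\|_{\ell^2(\mathcal O')}\le\eta|\Lambda|/2 . \tag{21}
$$

### 2.5 From the sample to an exact solution

We now find $\lambda>0$ and $w$ of the form (19) such that

$$
\lambda e^{i\alpha}\hat w(q)=g(q)\hat u(q)\qquad\text{for all }q. \tag{22}
$$

*Amplitude equations.* Introduce auxiliary unknowns $\zeta\in\mathbb C$ and $\beta\in\mathbb R$ with $|\zeta|,|\beta|\le\epsilon^{3/2}$. Put $X=(\sigma_1,\dots,\sigma_d,\zeta,\beta)$ and

$$
\tilde\Gamma_0=\Gamma_0+c\epsilon^2(\tfrac32+\zeta),\qquad \tilde\Gamma_2=\Gamma_2+c\epsilon^2(\tfrac12+\beta),\qquad \lambda=\operatorname{Re}(e^{-i\alpha}\tilde\Gamma_0).
$$

By (9), $\lambda=|\Lambda|+O(\epsilon^{7/4})$. Define the residuals

$$
R_l=\frac{g(q_l)u_{l,1}-\tilde\Gamma_0a_l-\tilde\Gamma_2\bar a_l}{c\epsilon^3b_l},\qquad R'=\frac{\operatorname{Im}(e^{-i\alpha}\tilde\Gamma_0)}{v_0\operatorname{Im}(e^{-i\alpha}\Lambda')},\qquad R''=\frac{2\tilde\Gamma_2}{v_0\Lambda'} .
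$$

If they all vanish, then $\tilde\Gamma_0=\lambda e^{i\alpha}$, $\tilde\Gamma_2=0$ and $g(q_l)u_{l,1}=\lambda e^{i\alpha}a_l$.

By (10), (20) and (21),

$$
R_l=\bigl(|b_l|^2|1+\sigma_l|^2-\tfrac32-\zeta\bigr)(1+\sigma_l)\mp(\tfrac12+\beta)(1+\bar\sigma_l)+O(\epsilon^{7/4}),
$$

with the upper sign for $l\le n$. The constant terms cancel in both groups. Using also (9), we get

$$
R_l=T_l+O(\epsilon^{7/4}),\qquad R'=T'+O(\epsilon^2),\qquad R''=T''+O(\epsilon^2), \tag{23}
$$

where

$$
T_l=\begin{cases}4\operatorname{Re}\sigma_l+i\operatorname{Im}\sigma_l-\zeta-\beta,& l\le n,\\[2pt] 2\operatorname{Re}\sigma_l-i\operatorname{Im}\sigma_l-\zeta+\beta,& l>n.\end{cases}
$$

The real-linear map $T:X\mapsto(T_1,\dots,T_d,T',T'')$ acts between spaces of dimension $2d+3$. It is invertible, and its inverse is bounded in the maximum norm independently of $n$. To see this, let $T_\pm$ be the group means of $T_l$, and recover $X$ as follows.

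1. $T'$ and $\operatorname{Re}T''$ determine $\operatorname{Re}\sigma_\pm$.
2. $\operatorname{Re}T_\pm$ then determine $\operatorname{Re}\zeta\pm\beta$.
3. The identity $\operatorname{Im}(T_++T_-)=\operatorname{Im}T''-2\operatorname{Im}\zeta$ determines $\operatorname{Im}\zeta$.
4. Each $T_l$ now determines $\sigma_l$.

*Fixed point.* The conditions (8), $|\zeta|,|\beta|\le\epsilon^{3/2}$ and $\|\psi\|_\infty\le\eta$ define a nonempty closed bounded convex set of triples $(X,\tilde f,\psi)$. With $R=(R_1,\dots,R_d,R',R'')$, define on this set the map

$$
\begin{aligned}
X^{\rm new}&=X-T^{-1}R,\\
a_{l,j}^{\rm new}&=\lambda^{-1}e^{-i\alpha}g(jq_l)\,u_{l,j}\qquad(j=3,5,\dots),\\
\psi^{\rm new}&=\lambda^{-1}e^{-i\alpha}\sum_{q\in\mathcal O'}g(q)\hat u(q)e^{2\pi iq\cdot y}.
\end{aligned}
$$

We check that the set is preserved. Since $TX^{\rm new}=TX-R$, (23) gives $\|X^{\rm new}\|_\infty=O(\epsilon^{7/4})$, and the new values of $T',T''$ are $O(\epsilon^2)$. By (11), (20) and (21),

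$$
\|\tilde f_l^{\rm new}\|\le\frac3\lambda\sum_{j\ge3}\frac{|u_{l,j}|}{j}\le\frac{|\Gamma_0|+|\Gamma_2|}{3\lambda}\|\tilde f_l\|+O(\epsilon^3)\le\tfrac12\epsilon^{11/4}+O(\epsilon^3).
$$

All these constants depend only on $\alpha$, so the required bounds hold for large $n$. By Cauchy–Schwarz and $|u|\le1$, also $\|\psi^{\rm new}\|_\infty\le\lambda^{-1}\|g\|_{\ell^2(\mathcal O')}\le\eta$.

The map is continuous. By (5), the new $\tilde f_l$ and $\psi$ are bounded in the Sobolev spaces $W^{2,2}$ of the circle and of $\mathbb T^3$. These embed compactly in the spaces with norms $\|\cdot\|$ and $\|\cdot\|_\infty$, respectively. Schauder's theorem therefore gives a fixed point.

At the fixed point $R=0$ and $\psi$ has spectrum in $\mathcal O'$, so (22) holds on $\mathcal O$. Off $\mathcal O$, both sides vanish. Hence

$$
w_M(x)=w(A_M^Tx),\qquad \nu_M=\frac{3\lambda}{(2\pi rKM)^2}
$$

solve (4) exactly.

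*The remainder tends to zero in $C^1$.* In this step constants may depend on $n$ and $K$, but not on $M$. By (5) and (22), $w$ is bounded in $W^{2,2}(\mathbb T^3)$, and so is $s=|w|^2$. For any $0<\delta\le1$,

$$
|\nabla H_\delta(w)|\le|\nabla w|+|\nabla s|\,|p^2+s|^{-1/2}.
$$

Integration by parts gives

$$
\int\frac{|\nabla s|^2}{|p^2+s|}=-\int\Delta s\;\operatorname{arsinh}\frac{s-1+\delta^2}{2\delta}\le C\log\frac2\delta .
$$

For $Q\ge2$, take $\delta=Q^{-2}$ and use (6). This yields $\sum_{|q|>Q}|\hat u(q)|^2\le CQ^{-2}\log Q$, and so

$$
\sum_{Q<|q|\le2Q}|q|\,|g(q)\hat u(q)|\le CQ^{-1/2}\sqrt{\log Q}.
$$

These bounds are summable over dyadic $Q$, uniformly in $M$. Thus $w\in C^1$. Since $g_M(q)\to0$ for each $q\in\mathcal O'$, we also get $\|\psi\|_{C^1}\to0$ as $M\to\infty$.

*The copies.* Let $\ell=1/(2\pi K)$, and let $x_\mu$ be the $|\det A_M|=(1+o(1))M^3$ preimages of $y_0$ under the covering $x\mapsto A_M^Tx$. The balls $x_\mu+(\ell/M)\bar B$ are the lifts of one embedded ellipsoid, so they are disjoint. On each of them,

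$$
w_M\bigl(x_\mu+\tfrac\ell Mx\bigr)=\sum_lf_l\Bigl(2\pi q_l\cdot y_0+\frac{A_Mq_l}{KM}\cdot x\Bigr)+\psi\bigl(y_0+\tfrac\ell MA_M^Tx\bigr).
$$

By (17), (18), $A_M/M\to I$ and $\|\psi\|_{C^1}\to0$, this is within $\kappa$ of $F$ in $C^1(\bar B)$ for large $M$. Theorem 1 is proved. ∎

## 3 Linked and knotted chimera states

### 3.1 Cascades of arbitrary knots and links

Both the shape of the incoherent region and the winding of the phase around it can be prescribed.

**Theorem 2.** *Let $0<r\le1/2$ and $0<\alpha<\pi/2$. Let $D$ be a nonempty open set with smooth boundary and $\bar D\subset B$, and let $\Theta:\bar B\setminus D\to S^1$ be smooth. For all large $M$, there is a solution of (4) with $(1+o(1))M^3$ disjoint balls in each of which, after rescaling:*

1. *the incoherent region is the image of $D$ under a diffeomorphism of $\bar B$ isotopic to the identity;*
2. *the locked phase $e^{i\theta}$, pulled back by this diffeomorphism, is homotopic to $\Theta$.*

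*In particular, for every smooth link $L$ there are scroll wave chimeras with arbitrarily many copies of $L$. Each copy consists of incoherent solid tori and is enclosed by a sphere of locked oscillators. The locked phase winds once around each tube.*

*Proof.* Extend $\Theta$ to a smooth complex function on $\bar B$ with $|\Theta|\le1$ and with $|\Theta|=1$ near $\partial D$. Choose a smooth $\varrho>0$ with $\varrho<1$ in $D$, $\varrho>1$ outside $\bar D$, and $\nabla\varrho\ne0$ on $\partial D$. Apply Theorem 1 to $F=\varrho\Theta$.

Let $F_1$ be the rescaled solution in one of the balls, and put $F_t=(1-t)F+tF_1$. For small $\kappa$ and all $t\in[0,1]$, the number 1 is a regular value of $|F_t|^2$, and $|F_t|>1$ on $\partial B$. By the isotopy extension theorem, an ambient isotopy carries $D$ to $\{|F_t|<1\}$.

Along this isotopy $F_t$ does not vanish on the complement, so $F_1/|F_1|$ pulls back to a map homotopic to $\Theta$. The locked phase differs from $\arg F_1$ by the continuous real function $\arcsin(1/|F_1|)$, which does not change the homotopy class.

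For a link $L\subset B$, take $D$ to be a tubular neighbourhood. The first homology of $\bar B\setminus D$ is freely generated by the meridians, so $\Theta$ can be chosen with degree one on each. ∎

Thus Hopf links and trefoils have infinite cascades of exact solutions, as do the figure-eight knot, the Borromean rings and all other links. The parameters $(\alpha,r)$ stay fixed along each cascade.

### 3.2 Finite networks

The following mean-field estimate transfers the result to Eq. (1). Arguments of this kind are standard; see, e.g., [18].

**Proposition 3.** *Fix a solution $(\nu,w)$ from Theorem 1. At each grid point $x$, draw an independent initial phase from the stationary distribution of Section 2.1. Let $\theta_x(t)$ be the corresponding solution of (2), and put $t_N=\frac15\log N$. With probability tending to 1 as $N\to\infty$, every solution of (1) with $\max_x|\varphi_x(0)-\theta_x(0)|\le N^{-1/2}$ satisfies*

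$$
\max_x\ \sup_{0\le t\le t_N}|\varphi_x(t)+\nu t-\theta_x(t)|=O(N^{-1/10}).
$$

*Its average frequencies over $[0,t_N]$ equal $\Omega(x)+O(1/\log N)$, uniformly in $x$.*

*Proof.* The variables $e^{i\theta_x(t)}$ are independent, with means $H(w(x))$. The function $H(w(x))$ is $\frac12$-Hölder, so its grid averages over coupling balls equal $GH(w)+O(N^{-1/2})$.

By Hoeffding's inequality, at a given site and time, the ball average of $e^{i\theta_{x'}}$ deviates from its mean by more than $N^{-1/2}$ with probability at most $4e^{-c_2N^2}$, for some $c_2>0$. Take a union bound over all sites and over a time grid of mesh $1/N$. Since the velocities are bounded, with probability tending to 1 all these averages equal $\nu e^{i\alpha}w+O(N^{-1/2})$ throughout $[0,t_N]$.

On this event, $e(t)=\max_x|\varphi_x+\nu t-\theta_x|$ satisfies

$$
e(t)\le e(0)+\int_0^t\bigl(2e(t')+CN^{-1/2}\bigr)dt' .
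$$

Gronwall's inequality gives $e=O(N^{-1/2}e^{2t_N})=O(N^{-1/10})$. Finally, the increment of a solution of (2) over a time $t$ differs from $(\Omega+\nu)t$ by at most $2\pi$. ∎

By (3), the knotted tubes therefore appear in the frequency profile of the finite network, over a number of rotations that tends to infinity with $N$.

### 3.3 Large-scale instability

The solutions are equilibria $z=H(w_M)$ of the Ott–Antonsen equation [19,3] in the rotating frame,

$$
\partial_tz=i\nu z+\tfrac12e^{-i\alpha}Gz-\tfrac12e^{i\alpha}z^2\,\overline{Gz}.
$$

On square-integrable functions of $A_M^Tx$, the operator $G$ is the spatial mean up to $O(M^{-2})$. Also $\nu$ and $Gz$ are $O(M^{-2})$. Up to this error, the linearization is

$$
z_1\mapsto\tfrac12e^{-i\alpha}\int z_1-\tfrac12e^{i\alpha}z^2\int\bar z_1 .
$$

This operator has norm at most 1, real rank at most two, and trace $\cos\alpha>0$. So for large $M$ the linearization has an eigenvalue with positive real part, corresponding to growth of the global order parameter. The states are not attractors, and Proposition 3 should not be read as a stability statement.

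## 4 Hybrid scroll wave chimeras

Theorem 2 requires neither that $D$ be connected nor that it consist of tubes.

Taking for $D$ the tubes around several separated links gives cascades of hybrid states, with any finite list of links in any rational proportions. This includes the mixtures of Hopf links and trefoils considered in [10].

The degrees of $\Theta$ on the meridians are arbitrary integers. Each tube can therefore carry a scroll wave with any number of arms and either sense of rotation.

One can also add incoherent balls, handlebodies, or shells enclosing coherent islands, with no winding around them. In the simulations of [8,10], non-spiralling and spiralling chimeras occupy disjoint parameter regions. In exact solutions of (4), incoherent domains of both kinds coexist within a single state for all $0<r\le1/2$ and $0<\alpha<\pi/2$.

## 5 Conclusion

We have shown that the continuum 3D Kuramoto model with ball coupling places no topological restriction on the local structure of a chimera. Every link, and more generally every smooth incoherent domain with any winding of the surrounding phase, occurs in an infinite cascade of exact rotating waves. This holds for all $0<r\le1/2$ and throughout $0<\alpha<\pi/2$, and both endpoints in $\alpha$ are necessarily excluded.

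The short list of links and the narrow parameter windows found in simulations are therefore not limits on existence. It remains open which links occur in stable states, and whether every link can form the entire incoherent region of a solution.
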